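# The Adams spectral sequence for rational torus-equivariant spectra: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a torus $G$ of rank $r$, Greenlees defined an abelian category $\mathcal A(G)$ and stated that its Ext groups form the $E_2$-term of an Adams spectral sequence for rational $G$-spectra, concentrated in rows $0,\dots,2r$. We show that, with his definition of $\mathcal A(G)$, this is false for $r=2$, already for the sphere spectrum. It becomes true when Ext is computed in the full subcategory of objects that are unions of finitely generated subobjects. We give a short proof of this for all tori and all rational $G$-spectra, with the sharp bound $r$.

## 1. Introduction

Throughout, $G$ is a torus of rank $r$. Subgroups are closed, representations are complex, and spectra and cohomology are rational.

### Previous results

Greenlees [G1] constructed an abelian category $\mathcal A=\mathcal A(G)$ and a homology theory $\pi^{\mathcal A}_*$ on $G$-spectra with values in it. His main theorem [G1, Theorem 1.1] states that $\mathcal A$ has injective dimension at most $2r$, and that for all $X,Y$ there is a strongly convergent Adams spectral sequence
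$$\operatorname{Ext}^{s,t}_{\mathcal A}(\pi^{\mathcal A}_*X,\pi^{\mathcal A}_*Y)\Longrightarrow [X,Y]^G_{t-s}.$$

The sequel [G2] states the sharper bound $r$, by a double induction starting from the results of [G1]. The algebraic model of Greenlees and Shipley [GS] uses the spectral sequence as an input. The spectral sequence of [G5] is based on a different abelian category. The statement, with bound $r$, is still quoted in [G7]. I know of no independent proof and no earlier correction.

### What is new

I do not prove the statement verbatim, because it is false.

**Theorem A.** *Let $r=2$ and $\mathcal O=\pi_*^{\mathcal A}S^0$. Then $\operatorname{Ext}^{2,0}_{\mathcal A}(\mathcal O,\mathcal O)\neq0$. There is no spectral sequence with Adams grading and $E_2=\operatorname{Ext}^{*,*}_{\mathcal A}(\mathcal O,\mathcal O)$ that is concentrated in rows $0,\dots,4$ and converges to $[S^0,S^0]^G_*$.*

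The cause is that $\mathcal A$ has too many objects. Each object has an underlying module over a ring $R$, written $\mathcal O_{\mathcal F}$ in [G1]. Call the object *finitely generated* if that module is. Let $\mathcal B\subseteq\mathcal A$ be the full subcategory of objects that are unions of finitely generated subobjects.

**Theorem B.** *Let $G$ be any torus, of rank $r$.*

1. *$\mathcal B$ is a locally Noetherian Grothendieck category of injective dimension exactly $r$.*
2. *An object of $\mathcal A$ lies in $\mathcal B$ if and only if it embeds in $\pi^{\mathcal A}_*X$ for some $X$. If $r\le1$, then $\mathcal B=\mathcal A$.*
3. *For all rational $G$-spectra $X,Y$ there is a strongly convergent spectral sequence*
$$E_2^{s,t}=\operatorname{Ext}^{s,t}_{\mathcal B}(\pi^{\mathcal A}_*X,\pi^{\mathcal A}_*Y)\Longrightarrow [X,Y]^G_{t-s}.$$
*It is concentrated in rows $0,\dots,r$ and collapses at $E_{r+1}$.*

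The homology theory and the class of spectra are unchanged. By (2), only objects that embed in the homology of no spectrum are discarded.

The spectral sequence is also the one that [G1] sets out to build. That paper resolves by sums of certain objects $I_H$. These sums are injective in $\mathcal B$, but need not be injective in $\mathcal A$. Calculations made with such resolutions are therefore justified by Theorem B.

### Why the proof is simpler

No result of [G1] or its sequels is used.

* Writing $R$ as a polynomial ring over a product of fields gives flatness at once (Lemma 1). This replaces the theory of Hausdorff modules in [G1, §5].
* One compactness argument gives all the finiteness that is needed (Proposition 4).
* One comparison of cohomology theories computes the coefficient ring, Thom classes and Euler classes (Lemma 6). This replaces the basic cells and cellular constructions of [G1, §§6–8]. Lemma 5 replaces [G1, §11].
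* The sharp bound $r$ comes directly from Hilbert's syzygy theorem (Proposition 10). There is no preliminary bound $2r$ and no induction.

The definitions of $\mathcal A$ and $\pi^{\mathcal A}_*$, the adjunction in Lemma 2, the objects $I_H$, and the use of representation spheres as test objects are due to Greenlees [G1]. The treatment of injectives adapts ideas of Matlis, Gabriel [Ga] and Bass [Ba].

Section 3 proves Theorem A. It is not needed for Theorem B.

## 2. The category $\mathcal A$

Modules are graded, with $H^n$ in degree $-n$. The letters $K,K',L$ denote connected subgroups, and $H_1$ is the identity component of a subgroup $H$.

Put $P=H^*(BG)$ and $P_H=H^*(B(G/H))\subseteq P$. Then $P_H=P_{H_1}$ is polynomial on $\dim G/H$ generators. For a character $\alpha$, the Chern class $c(\alpha)\in P$ lies in $P_K$ exactly when $\alpha|_K=1$.

Let $\mathcal F$ be the set of finite subgroups. Let $C_K$ be the ring of all $\mathbb Q$-valued functions on $\{H:H_1=K\}$, and put $C=C_1$. Since $P_K$ is finite dimensional in each degree,
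$$R_K:=\prod_{H_1=K}P_H=C_K\otimes P_K,\qquad R:=R_1=C\otimes P.$$

Torsion elements are dense in every subgroup, so $F\mapsto FK$ maps $\mathcal F$ onto $\{H:H_1=K\}$. This gives the inflation inclusions $C_K\subseteq C$ and $R_K\subseteq R$. Let $\delta_H\in C_K$ be the characteristic function of $\{H\}$. As an element of $C$, it is the characteristic function of $\{F:FK=H\}$.

The Euler class $e(\alpha)\in R$ has $F$-component $c(\alpha)$ if $\alpha|_F=1$, and $1$ otherwise. Inverting it means inverting $c(\alpha)$ on an idempotent summand, so the localization is graded. Put $e(\bigoplus\alpha_i)=\prod e(\alpha_i)$.

Let $\mathcal E_K$ be the multiplicative set generated by the $e(\alpha)$ with $\alpha|_K\ne1$. For $L\subseteq K$, let $\mathcal E_{K/L}\subseteq R_L$ be generated by those that also have $\alpha|_L=1$. Put
$$T_K=\mathcal E_K^{-1}R,\qquad T_{K/L}=\mathcal E_{K/L}^{-1}R_L .$$
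Since $\mathcal E_L$ and $\mathcal E_{K/L}$ generate $\mathcal E_K$, we have $T_L\otimes_{R_L}T_{K/L}=T_K$.

**Lemma 1.** *$T_K$ is faithfully flat over $R_K$. For every $R_K$-module $A$, the maps*
$$A\to R\otimes_{R_K}A\to T_K\otimes_{R_K}A$$
*are injective. If $\alpha|_K\neq1$, then $c(\alpha)$ acts injectively on the middle term.*

*Proof.* Write $P=P_K[y_1,\dots,y_k]$. Then
$$R\otimes_{R_K}A=(C\otimes_{C_K}A)[y_1,\dots,y_k].$$
Every module over the product of fields $C_K$ is flat. Flatness of $C$ shows that this expression is exact in $A$, and flatness of $A$ shows that it contains $A$.

If $\alpha|_K\ne1$, we may take $y_1=c(\alpha)$. So $c(\alpha)$, and hence $e(\alpha)$, acts injectively. The second map is therefore injective, and the exact functor $T_K\otimes_{R_K}-$ kills no nonzero module. ∎

Applied to $G/L$, the lemma shows that $T_{K/L}$ is also faithfully flat over $R_K$.

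**Definition** ([G1, Definitions 3.4, 3.6 and 3.9]). An object of $\mathcal A$ is an $R$-module $M$, together with $R_K$-modules $\phi^KM$ and isomorphisms
$$T_K\otimes_{R_K}\phi^KM\cong\mathcal E_K^{-1}M. \tag{A1}$$
For $L\subseteq K$, the localization $\mathcal E_L^{-1}M\to\mathcal E_K^{-1}M$ is required to be obtained by extension of scalars from a map
$$\phi^LM\to T_{K/L}\otimes_{R_K}\phi^KM. \tag{A2}$$
A morphism is an $R$-linear map whose localizations are extended from maps of the $\phi^K$. In the sheaf notation of [G1], $M(U(K))=\mathcal E_K^{-1}M$.

By Lemma 1, $\phi^KM$ and the target of (A2) are submodules of $\mathcal E_K^{-1}M$. So (A2) is a containment condition, and morphisms are the $R$-linear maps preserving these submodules. The structure sheaf $\mathcal O$ is the module $R$ with $\phi^K\mathcal O=R_K$.

By flatness, kernels, cokernels and sums are formed separately on $M$ and on each $\phi^KM$. By faithful flatness, a morphism that is bijective on underlying modules is an isomorphism. Hence $\mathcal A$ is abelian, exactness is detected on underlying modules, and each $\phi^K$ is exact.

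Call $N\in\mathcal A$ *constant below $K$* if $\mathcal E_K$ acts invertibly on $N$ and $\phi^LN=0$ for all $L\not\subseteq K$.

**Lemma 2.** *If $N$ is constant below $K$, then $\phi^LN=T_{K/L}\otimes_{R_K}\phi^KN$ for $L\subseteq K$. Moreover, for every $M\in\mathcal A$,*
$$\phi^K:\operatorname{Hom}_{\mathcal A}(M,N)\xrightarrow{\ \cong\ }\operatorname{Hom}_{R_K}(\phi^KM,\phi^KN).$$

*Proof.* The map (A2) for $N$ becomes an isomorphism after the faithfully flat extension to $T_L$, so it is an isomorphism.

A map $g:\phi^KM\to\phi^KN$ can only come from the composite
$$M\to T_K\otimes_{R_K}\phi^KM\xrightarrow{1\otimes g}T_K\otimes_{R_K}\phi^KN=N.$$
For $L\subseteq K$, this composite preserves $\phi^L$, by (A2) for $M$ and the first assertion. For other $L$ we have $\mathcal E_L^{-1}N=0$, and there is nothing to check. ∎

## 3. Proof of Theorem A

Let $r=2$. The connected subgroups are $1$, $G$, and infinitely many circles $L$. We use Yoneda Ext, which agrees with the Ext computed from any injective resolution. The identification $\pi^{\mathcal A}_*S^0=\mathcal O$ is reproved in Proposition 7.

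Let $I$ be the module $T_G$ with $\phi^KI=T_{G/K}$. It is constant below $G$, and $R_G=\mathbb Q$, so it is injective by Lemma 2. It contains $\mathcal O$. With $Q=I/\mathcal O$ we get
$$\operatorname{Ext}^{2,0}_{\mathcal A}(\mathcal O,\mathcal O)\cong\operatorname{Ext}^{1,0}_{\mathcal A}(\mathcal O,Q).$$

We need three facts about $Q$.

**(a)** *Each $z\in Q$ maps to zero in $\mathcal E_L^{-1}Q$ for all but finitely many circles $L$.* Since $\mathcal E_G^{-1}Q=0$, the element $z$ is killed by a product $e(\alpha_1)\cdots e(\alpha_n)$ with all $\alpha_i\ne1$. Each $\alpha_i$ is trivial on just one circle.

**(b)** *$\phi^LQ=T_{G/L}/R_L$ is zero in degree $0$.* Writing $P_L=\mathbb Q[x]$, we have $R_L=C_L[x]\subseteq T_{G/L}\subseteq C_L[x^{\pm1}]$.

**(c)** *$\mathcal E_L^{-1}Q=T_G/T_L$ contains a nonzero element $t_L$ of degree $0$.* Choose characters $\alpha\ne1$ and $\beta$ with $\alpha|_L=1$ and $\beta|_L\neq1$. Take $t_L=\delta_1c(\beta)/c(\alpha)$. The ring $\delta_1T_L$ is obtained from $P$ by inverting only linear forms not proportional to $c(\alpha)$, so it does not contain this fraction.

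Define $M$ to be the $R$-module $R\oplus Q$, with $\phi^1M=M$, with $\phi^GM=\mathbb Q\subseteq T_G$, and with
$$\phi^LM=R_L\cdot(1,t_L)\ \oplus\ \phi^LQ\ \subseteq\ T_L\oplus\mathcal E_L^{-1}Q$$
for each circle $L$.

Condition (A1) holds, because $\phi^LM$ is the image of $R_L\oplus\phi^LQ$ under the $T_L$-linear automorphism $(a,q)\mapsto(a,q+at_L)$. Condition (A2) is automatic except for the inclusions $L\subset G$. There it holds because $\mathcal E_G^{-1}Q=0$. So we have an exact sequence in $\mathcal A$,
$$0\to Q\to M\to\mathcal O\to0 .$$

A splitting would send $1$ to $(1,z)$, with $z\in Q$ of degree $0$ and $z-t_L\in\phi^LQ$ for every $L$. By (b), $z$ would then map to $t_L\neq0$ for every $L$. This contradicts (a). Hence $\operatorname{Ext}^{2,0}_{\mathcal A}(\mathcal O,\mathcal O)\neq0$.

Now suppose the spectral sequence existed, with $d_k:E_k^{s,t}\to E_k^{s+k,t+k-1}$. All our rings lie in even degrees, so every object of $\mathcal A$ splits naturally into even and odd parts. Thus $E_2^{s,t}=0$ for odd $t$, and $d_2=0$.

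For $k\ge3$, a differential into or out of row $2$ has its other end outside rows $0,\dots,4$. So $E_\infty^{2,0}\ne0$. But this is a subquotient of $\pi^G_{-2}(S^0)$, which is zero because the equivariant sphere spectrum is connective. ∎

## 4. Finitely generated objects

The rank is again arbitrary. For $M\in\mathcal A$ and a subgroup $H$ with $H_1=K$, define the *stalk* and its *socle* by
$$M_H=\delta_H\phi^KM,\qquad \operatorname{soc}_HM=\{x\in M_H: H^2(B(G/H))\cdot x=0\}.$$
The stalk is a $P_H$-module. It is exact in $M$ and commutes with sums.

Identify each subgroup with its annihilator in the character group $\widehat G$. The set of subgroups becomes a closed subspace of $\{0,1\}^{\widehat G}$, so it is compact. This is the usual Chabauty topology. It has two further properties that we use.

* $\mathcal F$ is dense, because the $n!$-torsion subgroups of $H$ converge to $H$.
* If $H_1=K$, then $\{H':H'K=H\}$ is an open neighbourhood of $H$. Indeed, each set $\{H':H'\subseteq H''\}$ is open and closed, because annihilators are finitely generated. And $H'K=H$ says that $H'$ lies in $H$ but in none of the finitely many $H''$ with $K\subseteq H''\subsetneq H$.

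For an open set $U$, let $1_U\in C$ be the characteristic function of $U\cap\mathcal F$. The *germ* $M_{(H)}$ of a $C$-module $M$ is its localization at the idempotents $1_U$ with $H\in U$. By density, $C_{(H)}\ne0$.

The element $\delta_H$, and each element of $\mathcal E_K$, equals $1$ near $H$. So for $M\in\mathcal A$, condition (A1) gives
$$M_{(H)}\cong C_{(H)}\otimes P\otimes_{P_H}M_H. \tag{1}$$
Here $C_{(H)}\otimes P$ is a nonzero free $P_H$-module.

**Lemma 3.** *If $M\in\mathcal A$ is nonzero, then $\operatorname{soc}_HM\neq0$ for some $H$.*

*Proof.* Suppose all stalks vanish. By (1) and compactness, each element of $M$ is killed by the idempotents of a finite open cover, so it is zero.

We may therefore choose $H$ of largest dimension with $M_H\ne0$. Put $K=H_1$. Choose a nonzero homogeneous $x\in M_H$ for which the vector space
$$W=\{c\in H^2(B(G/K)):cx=0\}$$
is maximal. Then $W=H^2(B(G/K'))$ for a subtorus $K'\supseteq K$. It suffices to show $K'=K$.

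Let $\alpha$ be trivial on $K$ but not on $K'$. Then $c(\alpha)x\neq0$, and by maximality $c(\alpha)x$ has the same space $W$. Since $e(\alpha)$ acts on $M_H$ as $1$ or $c(\alpha)$, repeating this gives $\mathcal E_{K'/K}^{-1}M_H\ne0$.

Extending scalars to $T_K$ gives $\delta_H\mathcal E_{K'}^{-1}M\neq0$. As $\delta_H=\delta_H\delta_{HK'}$, condition (A1) now gives $M_{HK'}\ne0$. The choice of $H$ forces $K'=K$. ∎

**Proposition 4.** *Let $M\in\mathcal A$ be finitely generated. Then $\bigoplus_H\operatorname{soc}_HM$ is finite dimensional, and every subobject of $M$ is finitely generated.*

*Proof.* Fix $H$ and put $K=H_1$. By (1), $M_H$ is finitely generated over the Noetherian ring $P_H$. So $\operatorname{soc}_HM$ is finite dimensional, and $N=R\otimes_{R_K}M_H$ is a finitely presented $R$-module. We claim that
$$1_UM\cong1_UN\quad\text{for some open }U\ni H. \tag{2}$$

The natural maps $j:N\to\mathcal E_K^{-1}M$ and $l:M\to\mathcal E_K^{-1}M$ are isomorphisms on germs at $H$. Since $\operatorname{Hom}_R(N,-)$ commutes with localization, there is $g:N\to M$ such that $lg-j$ is killed by some $1_U$ with $H\in U$.

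The cokernel of $g$ is finitely generated and has zero germ at $H$. After shrinking $U$, it too is killed by $1_U$. Then $g:1_UN\to1_UM$ is surjective. It is injective because $j$ is, by Lemma 1. This proves (2).

Shrink $U$ so that $H'K=H$ for all $H'\in U$. If $H'\in U$ and $H'\ne H$, then $K\not\subseteq H'$, so some character $\alpha$ is trivial on $H'$ but not on $K$. By Lemma 1, $c(\alpha)$ acts injectively on $N$. By (2) it acts injectively on $M_{(H')}$, and by (1) on $M_{H'}$. So $\operatorname{soc}_{H'}M=0$.

Finitely many such sets $U$ cover the space of subgroups. This proves the first assertion.

Refine the finitely many $1_U$ to orthogonal idempotents with sum $1$. Then (2) shows that $M$ is a finitely presented $R$-module. If $M'\subseteq M$ is a subobject, the same conclusion applies to the finitely generated object $M/M'$. Hence $M'$ is finitely generated. ∎

Finitely generated objects are therefore Noetherian, and they are closed under subobjects, quotients and extensions. It follows that $\mathcal B$ is closed in $\mathcal A$ under subobjects, quotients and sums. Filtered colimits in $\mathcal B$ are exact, and the finitely generated objects provide a set of generators. So **$\mathcal B$ is a locally Noetherian Grothendieck category.**

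## 5. The homology theory

We work in the homotopy category and use the following standard facts. See [LMS] and [MM], and [GM, Appendix A] for (S3).

**(S1)** The orbits $G/H_+$ are compact generators. Representation spheres are invertible.

**(S2)** The geometric fixed point functors $\Phi^H$, from $G$-spectra to $G/H$-spectra, are exact, monoidal and preserve sums. They are compatible with suspension spectra, restriction, inflation and composition. If every $\Phi^HX$ is non-equivariantly trivial, then $X\simeq0$. With $S^{\infty V(K)}=\operatorname{colim}_{V^K=0}S^V$, the functor $\Phi^K$ induces
$$[X,S^{\infty V(K)}\wedge Y]^G_*\cong[\Phi^KX,\Phi^KY]^{G/K}_*.$$

**(S3)** For a finite abelian group $A$, geometric fixed points give
$$\pi^A_*Y\cong\prod_{F\subseteq A}(\pi_*\Phi^FY)^{A/F}.$$

**(S4)** For a based $G$-CW complex $B$, the group $[EG_+\wedge B,S^0]^G_{-n}$ is the Borel cohomology $\widetilde H^n(EG_+\wedge_GB)$.

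**Lemma 5.** *Every orbit lies in the thick subcategory generated by the spheres $S^V$.*

*Proof.* The group $G/H$ is a torus. A basis $\alpha_1,\dots,\alpha_d$ of its characters gives $G/H_+=\bigwedge_iS(\alpha_i)_+$. Now use the cofibre sequences $S(\alpha_i)_+\to S^0\to S^{\alpha_i}$. ∎

**Lemma 6.** *Geometric fixed points induce a natural, multiplicative isomorphism*
$$[E\mathcal F_+,Y]^G_*\cong\prod_{F\in\mathcal F}[E(G/F)_+,\Phi^FY]^{G/F}_*.$$

*Proof.* For a $G$-CW complex $B$ with finite isotropy groups, apply $\Phi^F$ and precompose with the projection $E(G/F)\times B^F\to B^F$. This gives
$$[B_+,Y]^G_*\to\prod_{F}[(E(G/F)\times B^F)_+,\Phi^FY]_*^{G/F}.$$
Both sides are cohomology theories in $B$ that take disjoint unions to products.

For $B=G/A$ with $A$ finite, the $F$-th factor is zero unless $F\subseteq A$. In that case it is
$$[E(A/F)_+,\Phi^FY]^{A/F}_*=(\pi_*\Phi^FY)^{A/F}.$$
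So the map is an isomorphism on orbits by (S3), and hence for all $B$.

Take $B=E\mathcal F$, for which each $B^F$ is contractible. Products are preserved because $\Phi^F$ is monoidal and preserves diagonals. ∎

Let $D=DE\mathcal F_+$ be the ring spectrum of maps $E\mathcal F_+\to S^0$. Its unit $S^0\to D$ is an equivalence on restriction to any finite subgroup. Let $D_K$ be the corresponding $G/K$-spectrum. Lemma 6 has three consequences.

**Coefficients.** By (S4), $\pi_*^GD=R$ and $\pi_*^{G/K}D_K=R_K$. The map from $E\mathcal F$ to the corresponding universal space for $G/K$ gives a ring map $\inf D_K\to D$, and these maps are transitive in $K$. Since $\Phi^F$ commutes with inflation, the induced map on coefficients has $F$-component $P_{FK}\subseteq P_F$. It is therefore our inclusion $R_K\subseteq R$.

**Thom classes.** Take $Y=S^{\pm V}$. The Borel Thom class of $V^F$ lies in $[E(G/F)_+,S^{-V^F}]_*^{G/F}$. It has a multiplicative inverse in $[E(G/F)_+,S^{V^F}]_*^{G/F}$, because a non-equivariant equivalence of free spectra is an equivalence.

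Only finitely many degrees occur as $F$ varies. So these classes assemble into mutually inverse elements
$$\tau_V\in\pi_*^G(D\wedge S^{-V}),\qquad\tau_V^{-1}\in\pi_*^G(D\wedge S^V),$$
each a finite sum of homogeneous elements. Multiplication by $\tau_V$ is a natural isomorphism of ungraded $R$-modules
$$\pi_*^G(D\wedge S^V\wedge X)\cong\pi_*^G(D\wedge X). \tag{3}$$

**Localization.** A Thom class restricts to the Euler class on the zero section. So under (3), the inclusion $S^0\to S^V$ induces multiplication by $e(V)$. Passing to colimits, smashing with $S^{\infty\alpha}$ inverts $e(\alpha)$, and smashing with $S^{\infty V(K)}$ inverts $\mathcal E_K$. By (S2), $\Phi^K$ induces
$$\mathcal E_K^{-1}\pi_*^G(D\wedge X)\cong\pi_*^{G/K}(\Phi^KD\wedge\Phi^KX). \tag{4}$$

As in [G1], define $M=\pi_*^{\mathcal A}X$ by
$$M=\pi^G_*(D\wedge X),\qquad\phi^KM=\pi_*^{G/K}(D_K\wedge\Phi^KX).$$
The map $\phi^KM\to\mathcal E_K^{-1}M$ comes from (4) and the ring map $D_K=\Phi^K\inf D_K\to\Phi^KD$.

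**Proposition 7.** *This defines a sum-preserving homology theory with values in $\mathcal B$, and $\pi^{\mathcal A}_*S^0=\mathcal O$. It takes finite spectra to finitely generated objects. If $\pi_*^{\mathcal A}X=0$, then $X\simeq0$.*

*Proof.* By (4), $\pi_*^{G/K}\Phi^KD=T_K$. For a $G/K$-spectrum $Z$, consider the product map
$$T_K\otimes_{R_K}\pi_*^{G/K}(D_K\wedge Z)\to\pi_*^{G/K}(\Phi^KD\wedge Z).$$
By Lemma 1, both sides are homology theories in $Z$. The map is an isomorphism for $Z=S^0$. Multiplying by $\tau_W$ shows the same for $Z=S^W$, and Lemma 5 then gives it for all $Z$. Taking $Z=\Phi^KX$ proves (A1).

By naturality of $\Phi^{K/L}$, the map $\phi^LM\to\mathcal E_K^{-1}M$ factors through
$$\pi_*^{G/K}(\Phi^{K/L}D_L\wedge\Phi^KX).$$
By (A1) for $G/L$, this group is $T_{K/L}\otimes_{R_K}\phi^KM$. This proves (A2). Exactness, preservation of sums and the value on $S^0$ are now clear.

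By (3), $\pi^{\mathcal A}_*S^V$ is finitely generated. By Lemma 5 and Proposition 4, so is $\pi^{\mathcal A}_*X$ for every finite $X$. For general $X$, each element of $\pi_*^G(D\wedge X)$ comes from a finite subcomplex. Hence $\pi^{\mathcal A}_*X\in\mathcal B$.

Finally, suppose $\pi_*^{\mathcal A}X=0$. By (3) for $G/K$, we have $[S^W,D_K\wedge\Phi^KX]^{G/K}_*=0$ for all $W$. So $D_K\wedge\Phi^KX\simeq0$ by Lemma 5. Thus $\Phi^KX$ is trivial on restriction to each finite subgroup $H/K$. Every $\Phi^HX$ is therefore non-equivariantly trivial, and $X\simeq0$. ∎

## 6. Injectives

Fix $H$, with $H_1=K$. Choose a basis $\alpha_1,\dots,\alpha_d$ of the characters of $G/H$, and put $x_i=c(\alpha_i)$. The module
$$J_H=\bigotimes_{i=1}^d\mathbb Q[x_i^{\pm1}]/\mathbb Q[x_i]$$
is a shift of the graded dual of $P_H$. So it is an injective $P_H$-module with one-dimensional socle, and its degree-zero endomorphism ring is $\mathbb Q$.

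Let $\delta_HD_K$ be the summand of $D_K$ cut out by $\delta_H$. Define a $G/K$-spectrum, a $G$-spectrum and an object of $\mathcal B$ by
$$Z_H=\delta_HD_K\wedge\bigwedge_{i=1}^d(S^{\infty\alpha_i}/S^0),\qquad Y_H=S^{\infty V(K)}\wedge\inf Z_H,\qquad I_H=\pi_*^{\mathcal A}Y_H.$$

**Lemma 8.** *$I_H$ is constant below $K$, with $\phi^KI_H=J_H$. It is an indecomposable injective, and*
$$\operatorname{Hom}(M,I_H)=\operatorname{Hom}_{P_H}(M_H,J_H). \tag{5}$$
*The graded vector space $\operatorname{Ext}^s_{P_{H'}}(\mathbb Q,(I_H)_{H'})$ is one-dimensional if $H'=H$ and $s=0$, and is zero otherwise.*

*Proof.* Start from $\pi_*^{G/K}(\delta_HD_K)=P_H$ and smash with one factor at a time. The $i$-th step takes the cokernel of the injective map inverting $x_i$. So $\pi_*^{G/K}Z_H=J_H$.

We have $\bigwedge_i(S^{\infty\alpha_i}/S^0)\simeq\Sigma^dE(G/H)_+$, and $E(G/H)$ has finite isotropy in $G/K$. So the unit gives an equivalence
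$$Z_H\simeq D_K\wedge Z_H, \tag{6}$$
whose inverse is the module multiplication. Since $\Phi^KY_H=Z_H$, this gives $\phi^KI_H=J_H$.

If $L\not\subseteq K$, then $E(G/H)^L$ is empty, so $\phi^LI_H=0$. The factor $S^{\infty V(K)}$ makes $\mathcal E_K$ act invertibly. Thus $I_H$ is constant below $K$, and Lemma 2 gives (5). By (5), $I_H$ is injective and has endomorphism ring $\mathbb Q$.

For the last assertion, the case $H'=H$ is clear. Let $H'\ne H$ and $L=H'_1$. The stalk $(I_H)_{H'}$ is zero unless $L\subsetneq K$. In that case, choose $\alpha$ trivial on $H'$ but not on $K$. By Lemma 2, $c(\alpha)$ acts invertibly on the stalk. It acts as zero on $\mathbb Q$, so all the Ext groups vanish. ∎

**Proposition 9.** *If $Y$ is a wedge of suspensions of spectra $Y_H$, then for every $X$,*
$$[X,Y]^G_*\xrightarrow{\ \cong\ }\operatorname{Hom}_*(\pi_*^{\mathcal A}X,\pi_*^{\mathcal A}Y).$$

We use Gabriel's structure theorem [Ga, Chapters II and IV], here and below. It says that in a locally Noetherian Grothendieck category injective hulls exist, sums of injectives are injective, and every injective is a sum of indecomposable injectives.

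*Proof.* The object $\pi_*^{\mathcal A}Y$ is injective in $\mathcal B$, so both sides are cohomology theories in $X$. By Lemma 5, we may take $X=S^V$.

Now $S^V$ is compact and $\pi_*^{\mathcal A}S^V$ is finitely generated. So both sides commute with sums in $Y$, and we may take $Y=Y_H$.

Put $W=V^K$. By (S2) and Lemma 2, the map becomes
$$[S^W,Z_H]_*^{G/K}\to\operatorname{Hom}_{R_K}\big(\pi_*^{G/K}(D_K\wedge S^W),\ \pi_*^{G/K}(D_K\wedge Z_H)\big)_*.$$
By (6), the left side is $\pi_*^{G/K}(D_K\wedge S^{-W}\wedge Z_H)$. By (3), the module $\pi_*^{G/K}(D_K\wedge S^W)$ is free on $\tau_W^{-1}$. Evaluating at this generator identifies our map with multiplication by $\tau_W^{-1}$, which is bijective. ∎

**Proposition 10.** *Every injective of $\mathcal B$ is a sum of shifts of objects $I_H$. If $M\to I^\bullet$ is a minimal injective resolution in $\mathcal B$, then the number of shifts of $I_H$ occurring in $I^s$ is*
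$$\dim_{\mathbb Q}\operatorname{Ext}^s_{P_H}(\mathbb Q,M_H).$$
*In particular, $\mathcal B$ has injective dimension $r$.*

*Proof.* Let $N$ be finitely generated. By Proposition 4 and (5), there is a map from $N$ to a finite sum of shifts of objects $I_H$ that is injective on every socle. Its kernel is zero by Lemma 3.

An indecomposable injective is the injective hull of any nonzero finitely generated subobject. It is therefore a summand of such a finite sum, and by Krull–Schmidt it is a shift of some $I_H$. Gabriel's theorem now gives the first assertion.

In a minimal resolution, the kernel of $I^s\to I^{s+1}$ is essential in $I^s$. So it meets each summand $\Sigma^nI_H$ in a nonzero subobject. By Lemmas 3 and 8, the stalk of that subobject at $H$ contains the line $\operatorname{soc}_H\Sigma^nI_H$. Hence each complex $\operatorname{soc}_HI^\bullet$ has zero differential.

By Lemma 8, $(I^\bullet)_H$ is a resolution of $M_H$ by modules acyclic for $\operatorname{Hom}_{P_H}(\mathbb Q,-)$. Here we use that $\operatorname{Ext}^*_{P_H}(\mathbb Q,-)$ commutes with sums, since $\mathbb Q$ has a finite Koszul resolution. Therefore
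$$\operatorname{soc}_HI^s\cong\operatorname{Ext}^s_{P_H}(\mathbb Q,M_H).$$

The dimension of the left side counts the shifts of $I_H$ in $I^s$. The right side vanishes for $s>\dim G/H$. So $I^s=0$ for $s>r$.

For $M=\mathcal O$ and $H=1$ we have $\operatorname{Ext}^r_P(\mathbb Q,P)\ne0$, so the bound is attained. ∎

## 7. Proof of Theorem B

Part (1) was proved in Section 4 and Proposition 10.

**Part (2).** Every subobject of $\pi_*^{\mathcal A}X$ lies in $\mathcal B$, by Propositions 4 and 7. Conversely, every object of $\mathcal B$ embeds in an injective. By Proposition 10, that injective is the homology of a wedge of suspensions of spectra $Y_H$.

The equality $\mathcal B=\mathcal A$ is clear for $r=0$. Let $r=1$, so that (A2) is automatic, and let $x\in M$ be homogeneous. Its image in $\mathcal E_G^{-1}M$ lies in $T_G\otimes W$ for a finite-dimensional graded subspace $W\subseteq\phi^GM$. Choose finitely many homogeneous elements of $M$ whose images generate $T_G\otimes W$ over $T_G$. Together with $x$, they generate a subobject with $\phi^G=W$. So $M\in\mathcal B$.

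**Part (3).** Choose an injective resolution in $\mathcal B$,
$$0\to\pi_*^{\mathcal A}Y\to I^0\to\dots\to I^r\to0.$$
Realize each $I^s$ by a wedge $\mathbb I^s$ of suspensions of spectra $Y_H$.

Put $Y^0=Y$. Suppose $\pi_*^{\mathcal A}Y^s$ has been identified with $\ker(I^s\to I^{s+1})$. By Proposition 9, its inclusion in $I^s$ is induced by a map $Y^s\to\mathbb I^s$. Let $Y^{s+1}$ be the cofibre. Its homology is the next kernel, so the construction continues.

At the end, $\pi_*^{\mathcal A}Y^{r+1}=0$, so $Y^{r+1}\simeq0$ by Proposition 7. We obtain a finite tower
$$0\simeq\Sigma^{-r-1}Y^{r+1}\to\Sigma^{-r}Y^r\to\dots\to Y^0=Y$$
with cofibres $\Sigma^{-s}\mathbb I^s$.

Apply $[X,-]^G_*$. Since the tower is finite, the resulting spectral sequence converges strongly to $[X,Y]^G_*$. By Proposition 9,
$$E_1^{s,t}=[\Sigma^tX,\mathbb I^s]^G=\operatorname{Hom}_{\mathcal B}(\Sigma^t\pi_*^{\mathcal A}X,I^s),$$
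and $d_1$ is induced by the differential of the resolution. So $E_2$ is the stated Ext group. It vanishes outside $0\le s\le r$, and hence $E_{r+1}=E_\infty$. ∎

**Remark (the step that fails in [G1]).** Lemma 5.1 of [G1] asserts that maps into certain infinite products factor through the corresponding sums. This fails for the source $\mathcal O$, which is finitely generated. The lemma is used to deduce [G1, Corollary 5.2], that sums of shifts of the $I_H$ are injective in $\mathcal A$.

That corollary is false for $r=2$. Otherwise Ext in $\mathcal A$ and in $\mathcal B$ would agree on objects of $\mathcal B$, and Theorem B would contradict Theorem A.

The arguments for the injective dimension of $\mathcal A$ in [G1] and [G2] both use the corollary. I make no claim about the injective dimension of $\mathcal A$ itself for $r\ge2$, and I have not examined what changes are needed in [GS].
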